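\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mup}{\mu_{\mathrm{perc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Critical limits of the Migdal--Kadanoff recursion\\ for Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
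\maketitle

\begin{abstract}
We study the distributional recursion
\[
K_{m+1}\overset{d}{=}\sum_{i=1}^n\artanh\prod_{j=1}^b\tanh K_m^{(i,j)},
\]
which is the exact renormalization of the Ising spin glass on a diamond lattice. We treat symmetric unimodal couplings when $n\geqslant b^2$ or $(b,n)=(2,3)$, and their counterparts on the Nishimori line when $n\geqslant b\geqslant2$.

In both cases we prove that there is exactly one critical temperature, and that at this temperature the law of $K_m$ converges in total variation to a fixed point with a density. This includes the spin-glass transition in dimension three and the Nishimori point in dimensions two and three. Such fixed points had been constructed only for sufficiently large $n$. The main tool is a strict Lyapunov function for the recursion. For large $n$ we also show that the limit does not depend on the initial law.
\end{abstract}

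\tableofcontents

\section{Introduction}

\subsection{Assumptions and main results}

Let $b,n\geqslant2$ be integers. The diamond lattice of level $0$ is one edge joining two poles. The lattice of level $m+1$ consists of $n$ parallel branches between two poles, each branch being a chain of $b$ lattices of level $m$. Its dimension is $d=1+\log n/\log b$. For integer $d$, it is the lattice on which the Migdal--Kadanoff approximation for $\mathbb{Z}^d$ is exact.

Consider the Ising model on this lattice at inverse temperature $\beta>0$, with independent couplings distributed as $J$. Summing over all spins except the poles leaves an effective coupling $K_m$, and $\tanh K_m$ is the correlation of the two pole spins. Write $x\odot y:=\artanh(\tanh x\tanh y)$. Then
\begin{equation}\label{rec}
K_0=\beta J,\qquad K_{m+1}\overset{d}{=}\sum_{i=1}^nK_m^{(i,1)}\odot\dots\odot K_m^{(i,b)},
\end{equation}
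where the $K_m^{(i,j)}$ are independent copies of $K_m$. Let $R$ be the map which sends the law of $K_m$ to the law of $K_{m+1}$.

Fix $\kappa\in\{0,1\}$. The value $\kappa=0$ will give the symmetric spin glass, and $\kappa=1$ the Nishimori line. We assume:
\begin{itemize}
\item[\textbf{(H1)}] Unimodality: $J$ has a density proportional to $e^{\kappa\beta x}g(x)$, where $g\geqslant0$ is even, nonincreasing on $(0,\infty)$, not almost everywhere zero, and independent of $\beta$;
\item[\textbf{(H2)}] Integrability: $\int_\R(1+|x|)e^{\kappa\beta x}g(x)\,dx<\infty$ for every $\beta>0$;
\item[\textbf{(H3)}] Dimension: $n\geqslant b$. If $\kappa=0$, then in addition $n\geqslant b^2$ or $(b,n)=(2,3)$.
\end{itemize}
For example, $g(x)=e^{-x^2/2}$ gives Gaussian couplings of mean $\kappa\beta$ and variance $1$.

Let $\D$ be the set of all laws on $\R$ with a density $e^{\kappa x}f(x)$, where $f$ is even and nonincreasing on $(0,\infty)$. We call $f$ the \emph{profile} of the law. We will see that $R(\D)\subset\D$.

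\medskip
\noindent$\bullet$ \textbf{Existence of the critical limit.}

\begin{thm}\label{thA}
Assume (H1)--(H3). There is $\beta_c\in(0,\infty)$ such that, as $m\to\infty$:
\begin{itemize}
\item[(1)] if $\beta<\beta_c$, then $K_m\to0$ in probability;
\item[(2)] if $\beta>\beta_c$, then $|K_m|\to\infty$ in probability;
\item[(3)] if $\beta=\beta_c$, then the law of $K_m$ converges in total variation to a fixed point of $R$ which belongs to $\D$.
\end{itemize}
\end{thm}

\noindent$\bullet$ \textbf{Gradient structure of the recursion.}

\medskip
Put $\phi(x)=\log\cosh x$ if $\kappa=0$, and $\phi(x)=x\tanh x-\log\cosh x$ if $\kappa=1$. Let $\E$ be the set of laws in $\D$ under which $\phi$ is integrable. For $\kappa=0$ this asks for a finite first moment. For $\kappa=1$ the function $\phi$ is bounded, so $\E=\D$.

Given $\mu\in\E$, let $X_1,X_2,\dots$ be independent with law $\mu$, and let $Y_1,Y_2,\dots$ be independent copies of $X_1\odot\dots\odot X_b$. Define
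\[
\F(\mu):=\frac{b}{b+1}\,\Ex\phi(X_1\odot\dots\odot X_{b+1})-\Ex\phi(Y_1)+\frac1{n+1}\,\Ex\phi(Y_1+\dots+Y_{n+1}).
\]

\begin{thm}\label{thB}
Assume (H3) and let $\mu\in\E$.
\begin{itemize}
\item[(1)] $\F(R\mu)\leqslant\F(\mu)$, with equality only if $R\mu=\mu$.
\item[(2)] Start the recursion from the law $\mu$. Then $K_m\to0$ in probability, or $|K_m|\to\infty$ in probability, or $R^m\mu$ converges in total variation to a fixed point in $\D$.
\end{itemize}
\end{thm}

\noindent$\bullet$ \textbf{Universality for many branches.}

\begin{thm}\label{thC}
For each $b\geqslant2$ there is $n_0(b)$ such that, for $n\geqslant n_0(b)$ and $\kappa\in\{0,1\}$, the map $R$ has exactly one fixed point in $\D$. For these $n$, the limit in Theorem \ref{thA}(3) does not depend on $g$.
\end{thm}

\begin{re} We comment on the scope of these results.
\begin{itemize}
\item[$\star$] At $\beta_c$ the mean square correlation $\Ex\tanh^2K_m$ has a limit in $(0,1)$. The probability that $K_m<0$ has a positive limit, also on the Nishimori line.
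\item[$\star$] For $b=2$, (H3) excludes only the case $\kappa=0$, $n=2$, where $\D$ contains no fixed point. Indeed, a fixed point has finite variance by \eqref{tail} below, and
$\Ex(X_1\odot X_2)^2<\Ex\min(X_1^2,X_2^2)\leqslant\frac12\Ex X_1^2$.
The last inequality is an equality for uniform laws, and it extends to their mixtures by convexity.
\item[$\star$] We do not prove that the fixed point is unique for small $n$, in particular for $(b,n)=(2,4)$, and we do not compute $n_0(b)$. Couplings without a density, such as $\pm J$, are not covered.
\end{itemize}
\end{re}

\subsection{Historical remarks}

The recursion \eqref{rec} has been used as a model of the finite-dimensional spin-glass transition since the 1970s; see Southern and Young \cite{SY}, and \cite{BO} for its realization on hierarchical lattices. The Nishimori line was introduced in \cite{Ni}. Numerical work, for instance \cite{HB}, finds that the coupling law on a phase boundary approaches an unstable fixed distribution, from which critical exponents are then computed. Such convergence is not automatic: on other frustrated hierarchical lattices the renormalization orbits can be chaotic \cite{MBK}.

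The rigorous results on these fixed points have been perturbative. For $b=2$ and $n$ sufficiently large, Collet and Eckmann \cite{CE} constructed a critical fixed point and proved order at low temperature; see also the large-$n$ analysis of Gardner \cite{Ga}. Again for large $n$, Kamphorst constructed in 1986 a locally unique fixed point near the Gaussian law with mean and variance $1/n$ (we rely on the account in \cite[Section 1.1]{Pei}).

The closest recent work is that of Pei \cite{Pei}, for $b=2$. It proves order at low temperature for $n\geqslant4$ and all bounded coupling densities. For Gaussian couplings and $n=3,4,5,7,8$, it gives a computer-assisted proof of order up to $0.89$--$0.98$ times the numerically estimated critical temperature. These results concern the ordered phase. To our knowledge, for small $n$ neither the existence of the critical fixed points of Theorem \ref{thA} nor the convergence of critical orbits had been proved.

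Our proofs use several known ideas.
\begin{itemize}
\item For $\kappa=0$, the preservation of unimodality and of the peakedness order of Birnbaum \cite{Bi} is in \cite{Pei}. So is the comparison with triangular densities that we use in Section \ref{app3}. We include proofs, since we also need $\kappa=1$ and general $b$.
\item For $\kappa=1$, \eqref{rec} is the density evolution of a regular low-density parity-check code without channel observations \cite{RU}. In that setting \eqref{series} and \eqref{chain} are the known moment expansion and duality rule for the entropy. The function $\F$ is a form of the Bethe potential, which Kumar, Young, Macris and Pfister \cite{KYMP} use together with the degradation order. Critical orbits need not be monotone, so we rely instead on the two diagonal forms \eqref{diag} of one scalar product.
\item The descent mechanism is that of the concave-convex procedure \cite{YR}. The passage from descent to convergence follows \L ojasiewicz \cite{Lo}, Simon \cite{Si}, and Attouch and Bolte \cite{AB}.
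\end{itemize}

\subsection{Notations}

\begin{itemize}
\item In formulas involving $x$ and $y$ we write $t=\tanh x$ and $u=\tanh y$.
\item Laws on the compact space $[0,\infty]$ carry the weak topology, and $\delta_x$ is the Dirac mass at $x$.
\item $\mu\preceq\nu$ means $\int f\,d\mu\leqslant\int f\,d\nu$ for all bounded nondecreasing $f$ on $[0,\infty]$.
\item $|\alpha|_{TV}$ is the total variation norm of a signed measure $\alpha$.
\item $C$ and $c$ denote positive constants which may change from line to line.
\end{itemize}

Section 2 sets up the state space, a scalar product and a family of dilations. Theorem \ref{thB} is proved in Section 3, and Theorems \ref{thA} and \ref{thC} in Section 4. Three computations are deferred to the Appendix.

\section{Preliminaries}

\subsection{Series and parallel composition}

If $K$ has a law in $\D$, then given $|K|=x$ it equals $\pm x$ with probability $(1\pm\kappa\tanh x)/2$. This rule is preserved when independent variables are combined by $\odot$ or by $+$. From now on we therefore identify the law of $K$ with the law of $|K|$. The law with profile $f$ becomes $2f(x)\cosh^\kappa x\,dx$ on $(0,\infty)$.

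For laws $\mu,\nu$ on $[0,\infty]$, let $\mu\odot\nu$ be the image of $\mu\otimes\nu$ under $\odot$. Let $\mu*\nu=\iint\delta_x*\delta_y\,\mu(dx)\nu(dy)$, where
\begin{equation}\label{par}
\delta_x*\delta_y=\sum_\pm\frac{(1\pm tu)^\kappa}{2}\,\delta_{|x\pm y|}\quad(x,y<\infty),\qquad \delta_x*\delta_\infty=\delta_\infty*\delta_x=\delta_\infty .
\end{equation}
For finite variables these are the laws of $|K\odot K'|$ and $|K+K'|$. Thus
\[
R=P\circ S,\qquad S\mu:=\mu^{\odot b},\qquad P\rho:=\rho^{*n}.
\]
For $k\geqslant0$ and $\omega>0$ put
\[
M_k(\mu)=\int\tanh^{2k}x\,\mu(dx),\qquad \hat\mu(\omega)=\int_{[0,\infty)}\frac{\cos\omega x}{\cosh^\kappa x}\,\mu(dx).
\]
Each of these two transforms determines $\mu$. Since $\cosh(x\pm y)=(1\pm tu)\cosh x\cosh y$,
\begin{equation}\label{mult}
M_k(\mu\odot\nu)=M_k(\mu)M_k(\nu),\qquad \widehat{\mu*\nu}=\hat\mu\,\hat\nu .
\end{equation}

For $0<a<\infty$ let $\lambda_a$ be the law whose profile is a multiple of $\mathbf 1_{[-a,a]}$, and put $\lambda_0=\delta_0$, $\lambda_\infty=\delta_\infty$. Let $\Db$ be the set of mixtures of the $\lambda_a$, $a\in[0,\infty]$. It is convex, and it is compact because $a\mapsto\lambda_a$ is continuous. The elements of $\Db$ with no mass at $0$ or $\infty$ form $\D$. We have
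\[
\hat\lambda_a(\omega)=\frac{\sin\omega a}{\omega\int_0^a\cosh^\kappa x\,dx},
\]
and the minimum of $\sin v/v$ is $-0.217\ldots>-2/9$. Hence
\begin{equation}\label{neg}
\hat\mu\geqslant-\tfrac29\,\mu([0,\infty)),\qquad\mu\in\Db .
\end{equation}

\begin{prop}\label{pr-ops}\
\begin{itemize}
\item[(1)] If $\mu_m\in\Db$ converges weakly to $\mu\in\D$, then it converges in total variation.
\item[(2)] Both $\odot$ and $*$ map $\D\times\D$ to $\D$, and map $\Db\times\Db$ continuously to $\Db$.
\item[(3)] On $\Db$, both operations preserve $\preceq$ in each argument.
\end{itemize}
\end{prop}

\begin{proof}
(1) The profiles of the absolutely continuous parts are monotone, and their integrals over compact subintervals of $(0,\infty)$ converge. So they converge almost everywhere, and Scheff\'e's lemma applies.

(2) For the invariance it suffices to combine $\lambda_a$ and $\lambda_{a'}$ with $0<a,a'<\infty$. Under $*$ the profiles are convolved, which gives a trapezoid. For $\odot$ see Lemma \ref{lem-uni} in the Appendix.

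The continuity of $\odot$ is clear. For $\omega>0$ the function $a\mapsto\hat\lambda_a(\omega)$ is continuous on $[0,\infty]$. By compactness of the set of mixing measures, $\mu\mapsto\hat\mu(\omega)$ is continuous on $\Db$. As $\Db$ is compact, convergence in $\Db$ is then equivalent to pointwise convergence of $\hat\mu$. The continuity of $*$ follows from \eqref{mult}.

(3) This is clear for $\odot$. For $*$ it suffices to show that $(\lambda_a*\delta_y)([0,x])$ is nonincreasing in $y\geqslant0$, for $0<a<\infty$. Up to a constant factor, this is the continuous function
\[
y\mapsto\frac1{\cosh^\kappa y}\int_{[-x,x]\cap[y-a,y+a]}\cosh^\kappa v\,dv .
\]
The domain of integration is empty or is one of $[y-a,y+a]$, $[-x,x]$, $[y-a,x]$. For $\kappa=0$ the corresponding values are $2a$, $2x$, $x+a-y$. For $\kappa=1$ they are
\[
2\sinh a,\qquad 2\sinh x\sech y,\qquad \sinh x\sech y-\cosh a\tanh y+\sinh a .
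\]
Each of them is nonincreasing in $y$.
\end{proof}

\subsection{A scalar product}

The function $\phi$ has the two representations
\begin{align}
\phi(x)&=\sum_{k\geqslant1}\gamma_k\tanh^{2k}x,\qquad \gamma_k=\frac1{2k(2k-1)^\kappa},\label{series}\\
\phi(x)&=\int_0^\infty\Big(1-\frac{\cos\omega x}{\cosh^\kappa x}\Big)\,w(d\omega),\label{fourier}
\end{align}
where
\[
w(d\omega)=\frac{d\omega}{\omega\sinh(\pi\omega/2)}\quad(\kappa=0),\qquad w(d\omega)=\frac{d\omega}{(1+\omega^2)\cosh(\pi\omega/2)}\quad(\kappa=1).
\]
Formula \eqref{series} is the Taylor series of $-\frac12\log(1-t^2)$, respectively of $\frac12\sum_\pm(1\pm t)\log(1\pm t)$. For \eqref{fourier}, recall the classical Fourier integrals
\begin{equation}\label{sech}
\sech^{2-\kappa}x=\int_0^\infty\cos\omega x\;\varpi(d\omega),\qquad \varpi:=(\kappa+\omega^2)\,w .
\end{equation}
They show that, after multiplication by $\cosh^\kappa x$, both sides of \eqref{fourier} solve $v''-\kappa v=\sech^{2-\kappa}x$ with $v(0)=v'(0)=0$. Note that $\varpi$ is a probability measure.

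The addition formulas for $\cosh$ and $\tanh$ give
\begin{equation}\label{chain0}
\int\phi\,d(\delta_x*\delta_y)+\phi(x\odot y)=\phi(x)+\phi(y).
\end{equation}
Let $\B$ be the Banach space of signed measures $\alpha$ on $[0,\infty)$ with $|\alpha|_\B:=\int(1+\phi)\,d|\alpha|<\infty$. Then $\E=\D\cap\B$. By \eqref{chain0}, both $\odot$ and $*$ extend to bilinear maps $\B\times\B\to\B$ of norm at most $1$. In particular $R(\E)\subset\E$.

For $\alpha,\alpha'\in\B$ put
\[
I(\alpha):=\int\phi\,d\alpha,\qquad\langle\alpha,\alpha'\rangle:=I(\alpha\odot\alpha')=\sum_{k\geqslant1}\gamma_kM_k(\alpha)M_k(\alpha').
\]
Integrating \eqref{chain0}, we get
\begin{equation}\label{chain}
I(\alpha*\alpha')+\langle\alpha,\alpha'\rangle=M_0(\alpha)I(\alpha')+M_0(\alpha')I(\alpha).
\end{equation}
Let $\B_0\subset\B$ be the subspace of measures of total mass $0$. For $\eta,\eta'\in\B_0$, \eqref{chain} gives $\langle\eta,\eta'\rangle=-I(\eta*\eta')$. By \eqref{fourier} and \eqref{mult},
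\begin{equation}\label{diag}
\langle\eta,\eta'\rangle=\sum_{k\geqslant1}\gamma_kM_k(\eta)M_k(\eta')=\int_0^\infty\hat\eta\,\hat\eta'\,dw .
\end{equation}
This is a scalar product on $\B_0$, and its norm satisfies $\|\eta\|\leqslant|\eta|_\B$. Let $\Hs$ be the completion. The first expression in \eqref{diag} diagonalizes $\odot$ and the second diagonalizes $*$, which proves the following.

\begin{prop}\label{pr-sym}
For $\alpha\in\B$, the maps $\eta\mapsto\alpha\odot\eta$ and $\eta\mapsto\alpha*\eta$ extend to self-adjoint operators on $\Hs$ of norm at most $|\alpha|_{TV}$. The first one is compact, since $M_k(\alpha)\to0$ as $k\to\infty$.
\end{prop}

\subsection{Dilations}

Let $\mu\in\D$ have profile $f$, and let $s\geqslant1$. Denote by $\mu^s$ the law whose profile is proportional to $f(\cdot/s)$. It is obtained by weighting $\mu$ with the nondecreasing function
\[
\tau(x)=\Big(\frac{\cosh sx}{\cosh x}\Big)^\kappa\geqslant1,
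\]
normalizing, and taking the image under $x\mapsto sx$. We say that $\mu^s$ is \emph{defined} if $\int\tau\,d\mu<\infty$, which always holds when $\kappa=0$. In that case $r\mapsto\mu^r$ is nondecreasing and weakly continuous on $[1,s]$. Also $(\mu^r)^{r'}=\mu^{rr'}$.

\begin{prop}\label{pr-dil}
Let $s>1$.
\begin{itemize}
\item[(1)] If $\mu\in\E$ and $\mu^s$ is defined, then $(R\mu)^s$ is defined, $(R\mu)^s\preceq R(\mu^s)$, and these two laws are different. Consequently $(R^m\mu)^s\preceq R^m(\mu^s)$ for all $m$.
\item[(2)] If $\mu_m\to\mu$ and $\nu_m\to\nu$ in $\D$, and $\mu_m^s\preceq\nu_m$ for all $m$, then $\mu^s$ is defined and $\mu^s\preceq\nu$.
\end{itemize}
\end{prop}

The proof is given in Section \ref{app2}.

\section{Convergence of renormalization orbits}

In this section we assume (H3) and prove Theorem \ref{thB}.

\subsection{The Lyapunov function}

For $\mu,\rho\in\B$ of total mass $1$ define
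\[
\Psi(\mu,\rho):=\langle\mu,\rho\rangle-\frac1{b+1}I(\mu^{\odot(b+1)})-I(\rho)+\frac1{n+1}I(\rho^{*(n+1)}).
\]
This is a continuous polynomial, and $\F(\mu)=\Psi(\mu,S\mu)$. By \eqref{chain}, its derivative in a direction $(\eta,\zeta)\in\B_0\times\B_0$ is
\begin{equation}\label{grad}
d\Psi(\mu,\rho)(\eta,\zeta)=\langle\rho-S\mu,\eta\rangle+\langle\mu-P\rho,\zeta\rangle .
\end{equation}

\begin{prop}\label{pr-lyap}
For all $\mu,\nu\in\E$,
\[
\F(\nu)-\F(\mu)\leqslant\langle\nu-R\mu,S\nu-S\mu\rangle-\frac1{18b}\|S\nu-S\mu\|^2 .
\]
\end{prop}

\begin{proof}
Put $\zeta=S\nu-S\mu$. For $a,a'\in[0,1]$,
\[
\int_a^{a'}(v^b-a^b)\,dv\geqslant\int_a^{a'}(v^b-a^b)v^{b-1}dv=\frac{(a'^b-a^b)^2}{2b}.
\]
Therefore
\begin{equation}\label{half1}
\F(\mu)-\Psi(\nu,S\mu)=\sum_{k\geqslant1}\gamma_k\int_{M_k(\mu)}^{M_k(\nu)}\big(v^b-M_k(\mu)^b\big)\,dv\geqslant\frac1{2b}\|\zeta\|^2 .
\end{equation}
For $v\in[0,1]$ the law $\rho_v=S\mu+v\zeta$ belongs to $\D$. By \eqref{grad}, \eqref{diag} and \eqref{neg},
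\[
\frac{d^2}{dv^2}\Psi(\nu,\rho_v)=-n\int\hat\rho_v^{\,n-1}\hat\zeta^2\,dw\leqslant n\Big(\frac29\Big)^{n-1}\|\zeta\|^2\leqslant\frac8{9b}\|\zeta\|^2 .
\]
Here we used $b\leqslant n$ and $n^2(2/9)^{n-1}\leqslant8/9$. Taylor's formula gives
\begin{equation}\label{half2}
\F(\nu)-\Psi(\nu,S\mu)\leqslant\langle\nu-R\mu,\zeta\rangle+\frac4{9b}\|\zeta\|^2 .
\end{equation}
Subtract \eqref{half1} from \eqref{half2}.
\end{proof}

Taking $\nu=R\mu$, we obtain
\begin{equation}\label{descent}
\F(\mu)-\F(R\mu)\geqslant\frac1{18b}\|SR\mu-S\mu\|^2 .
\end{equation}
By \eqref{mult}, $S$ is injective on laws. So \eqref{descent} proves Theorem \ref{thB}(1).

\subsection{The two stable phases}

Let $\A_0$ and $\A_\infty$ be the sets of $\mu\in\Db$ for which $R^m\mu$ tends to $\delta_0$ and to $\delta_\infty$, respectively. We call $\Cr:=\Db\setminus(\A_0\cup\A_\infty)$ the \emph{critical set}. Clearly $R(\Cr)\subset\Cr$.

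Put $p(\mu)=\mu(\{\infty\})$ and $q(\mu)=1-\mu(\{0\})$. Laws in $\Db$ have no atoms in $(0,\infty)$, so
\begin{equation}\label{pq}
p(R\mu)=h(p(\mu)),\qquad q(R\mu)=h(q(\mu)),\qquad h(v):=1-(1-v^b)^n .
\end{equation}
In the coordinate $\log\frac v{1-v}$ the map $v\mapsto v^b$ has derivative $b(1-v)/(1-v^b)>1$. By symmetry, the derivative of $v\mapsto1-(1-v)^n$ in this coordinate also exceeds $1$. Moreover $h'(0)=h'(1)=0$. Hence $h$ has exactly one fixed point $p_c$ in $(0,1)$, and $h'(p_c)>1$. The iterates of $h$ tend to $0$ on $[0,p_c)$ and to $1$ on $(p_c,1]$.

Thus $\Cr$ contains the percolation fixed point
\[
\mup=(1-p_c)\delta_0+p_c\delta_\infty ,
\]
and we must show that the orbits we care about stay away from it. We write $z=1-p_c^b$, so that $z^n=1-p_c$ and $h'(p_c)=nz^{n-1}bp_c^{b-1}$.

\begin{prop}\label{pr-basin}
The sets $\A_0$ and $\A_\infty$ are open in $\Db$. If $\mu\in\Cr$ and $\mu\neq\mup$, then $p(\mu)<p_c<q(\mu)$.
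\end{prop}

\begin{proof}
Since $R$ is continuous, each basin is open as soon as it contains a neighbourhood of its fixed point.

\medskip\noindent\textbf{Step 1: the set $\A_0$.}
By \eqref{par} and convexity,
\[
\int\sech^2\,d(\delta_x*\delta_y)=(1-t^2)(1-u^2)\,\frac12\sum_\pm(1\pm tu)^{\kappa-2}\geqslant(1-t^2)(1-u^2).
\]
Hence
\begin{equation}\label{M1}
1-M_1(\rho*\rho')\geqslant(1-M_1(\rho))(1-M_1(\rho')),\qquad M_1(R\mu)\leqslant h(M_1(\mu)).
\end{equation}
So $\A_0$ contains the open set $\{M_1<p_c\}$. This set contains every $\mu\neq\mup$ with $q(\mu)\leqslant p_c$.

\medskip\noindent\textbf{Step 2: the set $\A_\infty$ for $\kappa=1$.}
Let $a=\sech x$ and $a'=\sech y$. Then
\[
\sech^2(x\odot y)=a^2+a'^2-a^2a'^2\leqslant(a+a'-aa')^2,
\]
the difference being $2aa'(1-a)(1-a')$. Also $\int\sech\,d\mu$ is multiplicative under $*$. So $\ell(\mu):=1-\int\sech\,d\mu$ satisfies $\ell(R\mu)\geqslant h(\ell(\mu))$, and $\A_\infty$ contains the open set $\{\ell>p_c\}$. This set contains every $\mu\neq\mup$ with $p(\mu)\geqslant p_c$.

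\medskip\noindent\textbf{Step 3: the set $\A_\infty$ for $\kappa=0$.}
It is open by Lemma \ref{lem-low} in the Appendix, and it contains $\{p>p_c\}$ by \eqref{pq}. Let $p(\mu)=p_c$ and $\mu\neq\mup$. Fix $\omega>0$ and put
\[
e(\mu):=1-p_c-\hat\mu(\omega)=\int_{[0,\infty)}(1-\cos\omega x)\,\mu(dx)>0 .
\]
In $S\mu$, consider the event that exactly one of the $b$ factors is finite. Together with \eqref{neg}, it gives
\[
-\tfrac29z\leqslant\widehat{S\mu}(\omega)\leqslant z-bp_c^{b-1}e(\mu).
\]
Thus $e(R\mu)\geqslant H(e(\mu))$, where $H(e)=z^n-\max\{z-bp_c^{b-1}e,\frac29z\}^n$. The function $H$ is nondecreasing, $H(0)=0$, and $H'(0)=h'(p_c)>1$. So $\liminf_me(R^m\mu)\geqslant e_0$ for some $e_0>0$ which does not depend on $\omega$.

A limit point $\nu$ of $R^m\mu$ therefore satisfies $\hat\nu(\omega)\leqslant1-p_c-e_0$ for all $\omega>0$. Letting $\omega\to0$ gives $p(\nu)>p_c$, so $\nu\in\A_\infty$. Since $\A_\infty$ is open, $\mu\in\A_\infty$.
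\end{proof}

\subsection{Compactness of critical orbits}

\begin{prop}\label{pr-comp}
If $\mu\in\E\cap\Cr$, then the orbit $\mu_m=R^m\mu$ is relatively compact in $\B$, and its limit points belong to $\E$. Every fixed point of $R$ in $\D$ belongs to $\E$.
\end{prop}

\begin{proof}
\textbf{Step 1: $\mup$ is repelling.}
Let $\Phi=M_1-M_2$, the integral of $\tanh^2\sech^2$, and let $Z=1-5M_1+4M_2$. By \eqref{mult},
\[
\Phi(S\nu)\geqslant bM_2(\nu)^{b-1}\Phi(\nu).
\]
Using $(1+v)^{\kappa-4}\geqslant1-(4-\kappa)v$ for $|v|<1$, we find
\begin{align*}
\Phi(\delta_x*\delta_y)&=(1-t^2)(1-u^2)\,\frac12\sum_\pm(t\pm u)^2(1\pm tu)^{\kappa-4}\\
&\geqslant(1-t^2)(1-u^2)(t^2+u^2-8t^2u^2)=\Phi(\delta_x)Z(\delta_y)+Z(\delta_x)\Phi(\delta_y).
\end{align*}
If $x$ or $y$ is infinite, both ends of this inequality vanish. Hence
\[
\Phi(\rho*\rho')\geqslant\Phi(\rho)Z(\rho')+Z(\rho)\Phi(\rho').
\]
As $\nu\to\mup$ in $\Db$, we have $M_2(\nu)\to p_c$ and $Z((S\nu)^{*j})\to z^j$. Induction on $j$ gives $\Phi((S\nu)^{*j})\geqslant(jz^{j-1}-o(1))\Phi(S\nu)$, and so
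\[
\Phi(R\nu)\geqslant(h'(p_c)-o(1))\,\Phi(\nu).
\]
In particular, $\Phi\circ R\geqslant\Phi$ on a neighbourhood of $\mup$.

\medskip\noindent\textbf{Step 2: weak limit points lie in $\D$.}
We have $\Phi(\nu)>0$ if and only if $p(\nu)<q(\nu)$, and by \eqref{pq} this property is preserved by $R$. By Proposition \ref{pr-basin}, $\Cr$ is compact and $\mup$ is the only zero of $\Phi$ in $\Cr$. By Step 1 there is $\eps>0$ such that $\Phi\circ R\geqslant\Phi$ on $\Cr\cap\{\Phi\leqslant\eps\}$. On the compact set $\Cr\cap\{\Phi\geqslant\eps\}$, the function $\Phi\circ R$ is bounded away from $0$. Hence $\inf_m\Phi(\mu_m)>0$.

Let $\Omega\subset\Cr$ be the set of weak limit points of the orbit. It is compact, $R\Omega=\Omega$, and $\mup\notin\Omega$. The upper semicontinuous function $p$ attains a maximum $\bar p$ on $\Omega$, and $\bar p<p_c$ by Proposition \ref{pr-basin}. From $R\Omega=\Omega$ and \eqref{pq} we get $h(\bar p)=\bar p$, so $\bar p=0$. In the same way $\min_\Omega q=1$. Thus $\Omega\subset\D$.

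By Proposition \ref{pr-ops}(1), the orbit is relatively compact in total variation. This completes the proof for $\kappa=1$, where $\phi$ is bounded.

\medskip\noindent\textbf{Step 3: tails for $\kappa=0$.}
Let $T_m(x)=\mu_m((x,\infty))$. Since $x\odot y\leqslant\min(x,y)$,
\begin{equation}\label{tail}
T_{m+1}(nx)\leqslant nT_m(x)^2 .
\end{equation}
By Step 2 the orbit is tight. Choose $x_0$ with $2n^2T_m(x_0)\leqslant1$ for all $m$, and put $U_m(x)=\int_x^\infty T_m$. Then $U_{m+1}(nx)\leqslant\frac12U_m(x)$ for $x\geqslant x_0$. This gives $U_{m+1}(x_0)\leqslant nx_0+\frac12U_m(x_0)$, so $U_m(x_0)$ is bounded. It also gives $U_m(n^jx_0)\leqslant C2^{-j}$ for $m\geqslant j$. Hence $\phi$ is uniformly integrable along the orbit, which yields compactness in $\B$.

For a fixed point in $\D$ with tail $T$, choose $x_0$ with $nT(x_0)\leqslant1/2$. Then \eqref{tail} gives $nT(n^jx_0)\leqslant2^{-2^j}$, so all its moments are finite.
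\end{proof}

\subsection{A gradient inequality and convergence}

We use the inequality of \L ojasiewicz \cite{Lo}: if $f$ is real analytic near $0\in\R^N$, then there are $\theta\in[1/2,1)$ and $C$ such that $|f(\xi)-f(0)|^\theta\leqslant C|\nabla f(\xi)|$ near $0$.

Let $X=\B_0\times\B_0$ and $\overline X=\Hs\times\Hs$. We also write $\|\cdot\|$ for the norm of $\overline X$. By \eqref{grad}, the gradient of $\Psi$ is the continuous polynomial map
\[
\Gamma(\mu,\rho)=(\rho-S\mu,\ \mu-P\rho)\in X .
\]

\begin{prop}\label{pr-loj}
Let $\nu\in\E$ be a fixed point and $v_*=(\nu,S\nu)$. There are $\theta\in[1/2,1)$ and $C$ such that
\[
|\Psi(v)-\Psi(v_*)|^\theta\leqslant C\|\Gamma(v)\|
\]
whenever $v-v_*$ is small in $X$. In particular, $\F$ is locally constant on the set of fixed points in $\E$, for the topology of $\B$.
\end{prop}

\begin{proof}
\textbf{Step 1: the Hessian is Fredholm.}
We have
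\[
\Gamma'(\mu,\rho)(\eta,\zeta)=(\zeta-S'\eta,\ \eta-P'\zeta),\qquad S'\eta=b\,\mu^{\odot(b-1)}\odot\eta,\quad P'\zeta=n\,\rho^{*(n-1)}*\zeta .
\]
By Proposition \ref{pr-sym}, $\Gamma'(v)$ extends to a self-adjoint operator on $\overline X$. It depends continuously, in operator norm, on $v\in v_*+X$.

Put $L=\Gamma'(v_*)$. In the variables $\eta$ and $\zeta_1=\zeta-S'\eta$, it takes the triangular form $(\zeta_1,(1-P'S')\eta-P'\zeta_1)$. So $L$ is Fredholm of index $0$ on $\overline X$ and on $X$, provided that $P'S'$ is compact on $\Hs$ and on $\B_0$.

On $\Hs$ this follows from Proposition \ref{pr-sym}. On $\B_0$, put $r=(S\nu)^{*(n-1)}$ and write
\[
P'S'\eta=bn\int k(x)\,\eta(dx),\qquad k(x)=\int r*\delta_{x\odot y}\;\nu^{\odot(b-1)}(dy).
\]
Since $r$ has a density, $y\mapsto r*\delta_y$ is continuous from $[0,\infty)$ to $\B$, by the continuity of translations in $L^1((1+\phi)dx)$. Also $|r*\delta_{x\odot y}|_\B\leqslant|r|_\B(1+\phi(y))$. By dominated convergence, $k$ is continuous from $[0,\infty]$ to $\B$. Thus $P'S'$ maps the unit ball into the closed convex hull of a compact set, and this hull is compact.

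\medskip\noindent\textbf{Step 2: the kernel.}
Let $N$ and $\overline N$ be the kernels of $L$ in $X$ and in $\overline X$, so that $N\subset\overline N$. Each element of $\overline N$ defines a continuous functional on $X$ which vanishes on $L(X)$. This correspondence is injective because $X$ is dense in $\overline X$. Hence $\dim\overline N\leqslant\operatorname{codim}L(X)=\dim N$, and $\overline N=N$.

Let $\Pi$ be the orthogonal projection onto $N$. The range of $L$ is orthogonal to $N$, so $L+\Pi$ is injective. Having index $0$, it is invertible on both $X$ and $\overline X$.

\medskip\noindent\textbf{Step 3: reduction to finite dimension.}
By the analytic inverse function theorem, $\Theta(v)=\Gamma(v)+\Pi(v-v_*)$ has an analytic inverse $\Xi$ near $0\in X$, with $\Xi(0)=v_*$. Integrating $\Gamma'$ along segments, we find that on a small $X$-ball around $v_*$,
\[
\|v-v'\|\leqslant C\|\Theta(v)-\Theta(v')\|,\qquad\|\Gamma(v)-\Gamma(v')\|\leqslant C\|v-v'\| .
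\]
Given $v$ near $v_*$, put $\xi=\Pi(v-v_*)$ and $v'=\Xi(\xi)$. Then $\Theta(v)-\Theta(v')=\Gamma(v)$. Hence $\|v-v'\|\leqslant C\|\Gamma(v)\|$, and $\|\Gamma\|\leqslant C\|\Gamma(v)\|$ on the segment $[v,v']$. It follows that
\[
|\Psi(v)-\Psi(v')|\leqslant C\|\Gamma(v)\|^2 .
\]
The function $f=\Psi\circ\Xi|_N$ is real analytic, and $|\nabla f(\xi)|\leqslant C\|\Gamma(v')\|\leqslant C\|\Gamma(v)\|$. The inequality of \L ojasiewicz gives $|\Psi(v')-\Psi(v_*)|^\theta\leqslant C\|\Gamma(v)\|$. Since $2\theta\geqslant1$, the two estimates imply the claim.

The last assertion holds because $\Gamma(\nu',S\nu')=0$ for every fixed point $\nu'\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(2)]
Let $\mu\in\E\cap\Cr$ and $\mu_m=R^m\mu$. We show that $\mu_m$ converges in $\B$ to a fixed point in $\E$.

By Proposition \ref{pr-comp} and \eqref{descent}, $\F(\mu_m)$ decreases to a finite limit $\F_\infty$. Put
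\[
e_m=\F(\mu_m)-\F_\infty,\qquad d_m=\|S\mu_{m+1}-S\mu_m\|,\qquad v_m=(\mu_{m+1},S\mu_m).
\]
Then $e_m-e_{m+1}\geqslant d_m^2/(18b)$, so $d_m\to0$. If some $d_m$ vanishes, then $\mu_m$ is a fixed point. So assume that all $d_m$, and hence all $e_m$, are positive.

Every limit point $\nu$ of the orbit satisfies $SR\nu=S\nu$. It is therefore a fixed point, with $\F(\nu)=\F_\infty$. The sequence $v_m$ approaches the compact set of the corresponding pairs $(\nu,S\nu)$, and $\|\Gamma(v_m)\|=d_m$. Cover that set by finitely many neighbourhoods from Proposition \ref{pr-loj} and take the largest $\theta$. For large $m$ we get
\[
|\Psi(v_m)-\F_\infty|^\theta\leqslant Cd_m .
\]
By \eqref{half2}, $\F(\mu_{m+1})\leqslant\Psi(v_m)+d_m^2$. Hence $e_{m+1}^\theta\leqslant Cd_m$. By concavity, for large $m$,
\[
e_m^{1-\theta}-e_{m+1}^{1-\theta}\geqslant(1-\theta)\frac{e_m-e_{m+1}}{e_m^\theta}\geqslant c\,\frac{d_m^2}{d_{m-1}}\geqslant c\,(2d_m-d_{m-1}).
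\]
Summing over $m$ gives $\sum d_m<\infty$. So $M_k(\mu_m)$ converges for each $k$, and the orbit has only one limit point.
\end{proof}

\section{Analysis of the critical point}

\subsection{The critical temperature is unique}

\begin{lem}\label{lem-drop}
Assume (H3). Let $\nu\in\D$ be a fixed point, let $s>1$, and suppose that $\nu^s$ is defined. Then $\F(R(\nu^s))<\F(\nu)$.
\end{lem}

\begin{proof}
Let $1\leqslant r<r'\leqslant s$. By Proposition \ref{pr-dil}(1), $R(\nu^r)\succeq\nu^r$. Also $S(\nu^{r'})\succeq S(\nu^r)$. The moments $M_k$ respect the order, so Proposition \ref{pr-lyap} gives
\begin{align*}
\F(\nu^{r'})-\F(\nu^r)&\leqslant\big\langle\nu^{r'}-\nu^r,\,S(\nu^{r'})-S(\nu^r)\big\rangle\\
&\leqslant|\nu^{r'}-\nu^r|_{TV}\,\big(I(S(\nu^{r'}))-I(S(\nu^r))\big).
\end{align*}
By Proposition \ref{pr-ops}(1), $r\mapsto\nu^r$ is uniformly continuous in total variation on $[1,s]$. Summing over partitions with mesh tending to $0$, we obtain $\F(\nu^s)\leqslant\F(\nu)$. By Proposition \ref{pr-dil}(1), $\nu^s$ is not a fixed point. Hence $\F(R(\nu^s))<\F(\nu^s)$.
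\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\mu(\beta)\in\E$ be the law of $|\beta J|$. By (H2) and dominated convergence, it depends continuously on $\beta$ and tends to $\delta_0$ as $\beta\to0$. It dominates the law of $\beta|J_0|$, where $J_0$ has density proportional to $g$. So it tends to $\delta_\infty$ as $\beta\to\infty$.

The sets $\{\beta:\mu(\beta)\in\A_0\}$ and $\{\beta:\mu(\beta)\in\A_\infty\}$ are open and disjoint. They contain all small and all large $\beta$, respectively. Hence $\mu(\beta_c)\in\Cr$ for some $\beta_c$, and Theorem \ref{thB} gives (3). If $\beta_c$ is unique, then (1) and (2) follow from the connectedness of $(0,\beta_c)$ and $(\beta_c,\infty)$.

Suppose that $\mu(\beta)$ and $\mu(s\beta)=\mu(\beta)^s$ are both in $\Cr$, with $s>1$. Let $\nu_-$ and $\nu_+$ be the limits of their orbits. By Proposition \ref{pr-dil}, $\nu_-^s\preceq\nu_+$. Consider
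\[
\mathcal I=\{\nu\in\Db:\ \nu_-\preceq\nu\preceq\nu_+\}.
\]
This set is invariant under $R$, weakly compact, and contained in $\E\cap\Cr$. The function $\phi$ is uniformly integrable over $\mathcal I$, so $\mathcal I$ is compact in $\B$. By Proposition \ref{pr-loj}, $\F$ takes only finitely many values on the fixed points in $\mathcal I$.

We reach a contradiction by constructing fixed points $\nu_j\in\mathcal I$ with
\[
\nu_j^{s_j}\preceq\nu_+,\qquad\F(\nu_{j+1})<\F(\nu_j),\qquad\text{where } s_j=s^{2^{-j}} .
\]
Start with $\nu_0=\nu_-$. Given $\nu_j$, put $\alpha=\nu_j^{s_{j+1}}\in\mathcal I$, and let $\nu_{j+1}$ be the limit of $R^m\alpha$ in $\B$. By Lemma \ref{lem-drop},
\[
\F(\nu_{j+1})\leqslant\F(R\alpha)<\F(\nu_j).
\]
Since $\alpha^{s_{j+1}}=\nu_j^{s_j}\preceq\nu_+$, Proposition \ref{pr-dil}(1) gives $(R^m\alpha)^{s_{j+1}}\preceq\nu_+$ for all $m$. By Proposition \ref{pr-dil}(2), $\nu_{j+1}^{s_{j+1}}\preceq\nu_+$. This completes the induction.
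\end{proof}

\subsection{The fixed point is unique for many branches}

\begin{proof}[Proof of Theorem \ref{thC}]
For $n\geqslant b^2$, a fixed point exists by Theorem \ref{thA}. Let $\mu\in\D$ be any fixed point, and put
\[
\rho=S\mu,\qquad M_k=M_k(\mu),\qquad\eps=n^{-1/(b-1)},\qquad a_k=M_k/\eps .
\]
Below, $b$ is fixed and $n\to\infty$. All estimates are uniform in $\mu$.

\medskip\noindent\textbf{Step 1: $1\leqslant a_1\leqslant C$.}
The lower bound follows from $M_1\leqslant h(M_1)\leqslant nM_1^b$.

For $\omega>0$, the ratio $(1-|\hat\lambda_a(\omega)|)/M_1(\lambda_a)$ is positive and continuous in $a\in(0,\infty]$, and it tends to $(\omega^2+\kappa)/2$ as $a\to0$. Let $c(\omega)>0$ be its infimum. Then $|\hat\rho(\omega)|\leqslant1-c(\omega)M_1^b$. By \eqref{sech},
\[
M_1=\int(1-\hat\rho^{\,n})\,d\varpi\geqslant\chi(nM_1^b),\qquad\chi(v):=\int\big(1-e^{-c(\omega)v}\big)\,\varpi(d\omega).
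\]
The function $\chi$ is concave and increases from $0$ to $1$.

Suppose that $nM_1^b\geqslant1$. Then $M_1\geqslant\chi(1)$, and so $M_1\geqslant\chi(n\chi(1)^b)=1-o(1)$. Let $R_0$ be the map for the lattice with $b^2$ branches. By Proposition \ref{pr-basin}, $R_0^m\mu\to\delta_\infty$ if $n$ is large. But Proposition \ref{pr-ops}(3) gives $R_0\nu\preceq R\nu$ for all $\nu\in\Db$, and hence $R_0^m\mu\preceq\mu$. This is a contradiction.

Therefore $nM_1^b<1$. By concavity $M_1\geqslant\chi(1)nM_1^b$, which is the upper bound.

\medskip\noindent\textbf{Step 2: $a_1=1+o(1)$ and $a_2=o(1)$.}
The function
\[
\Delta_k(x,y)=\sum_\pm\frac{1\pm\kappa tu}2\tanh^{2k}(x\pm y)-t^{2k}-u^{2k}
\]
is even in each variable and vanishes on both axes. We have $|\tanh|\leqslant1$ on the strip $|\operatorname{Im}|\leqslant\pi/4$. So Cauchy's estimates bound the derivatives of $\Delta_k$ up to order four on $\R^2$, uniformly in $k$. Taylor's formula gives
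\[
|\Delta_k(x,y)|\leqslant C\min(x^2,1)\min(y^2,1)\leqslant Ct^2u^2 .
\]
By \eqref{M1}, $M_1(\rho^{*j})\leqslant jM_1^b$. Adding the $n$ branches one at a time, we obtain $|M_k-nM_k^b|\leqslant Cn^2M_1^{2b}$, that is,
\[
|a_k-a_k^b|\leqslant C\eps\qquad\text{for all }k\geqslant1 .
\]
Hence every $a_k$ is within $o(1)$ of $0$ or of $1$, uniformly in $k$, and $a_1=1+o(1)$.

Since $\mu$ has no mass at $\infty$, $a_k$ decreases to $0$ as $k\to\infty$. Let $k$ be the first index for which $a_k$ is close to $0$. If $k\geqslant3$, the Cauchy--Schwarz inequality $a_{k-1}^2\leqslant a_{k-2}a_k$ fails. So $k=2$.

\medskip\noindent\textbf{Step 3: uniqueness.}
Let $\mu'\in\D$ be a second fixed point and $\rho'=S\mu'$. Put $\eta=\mu-\mu'$ and $\zeta=n(\rho-\rho')$, which belong to $\B_0$ by Proposition \ref{pr-comp}. Then
\[
M_k(\zeta)=M_k(\eta)\sum_{j=0}^{b-1}a_k^j\,(a_k')^{b-1-j},\qquad\eta=r*\zeta,\quad r:=\frac1n\sum_{j=0}^{n-1}\rho^{*j}*\rho'^{*(n-1-j)} .
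\]
By Step 2 and Proposition \ref{pr-sym},
\[
M_1(\zeta)=(b+o(1))M_1(\eta),\qquad\|\eta\|\leqslant\|\zeta\|\leqslant C|M_1(\eta)|+o(1)\|\eta\| .
\]
Thus $\|\zeta\|\leqslant C|M_1(\eta)|$.

By \eqref{M1}, $M_1(r)\leqslant C\eps$, so $\hat r\to1$ pointwise. By \eqref{sech}, $M_1(\alpha)=-\int\hat\alpha\,d\varpi$ for $\alpha\in\B_0$. Hence \eqref{diag} and dominated convergence give
\[
|M_1(\zeta)-M_1(\eta)|\leqslant\|\zeta\|\Big(\int(1-\hat r)^2(\kappa+\omega^2)^2\,dw\Big)^{1/2}=o(1)\,|M_1(\eta)| .
\]
The left side equals $(b-1+o(1))|M_1(\eta)|$. So for large $n$ we have $M_1(\eta)=0$, and then $\eta=0$.
\end{proof}

\section{Appendix}

\subsection{Series composition preserves unimodality}

\begin{lem}\label{lem-uni}
If $0<a_1,a_2<\infty$, then $\lambda_{a_1}\odot\lambda_{a_2}\in\D$.
\end{lem}

\begin{proof}
For $y>0$ and $\theta\in\R$ write $A=\cosh2y$, $B=\sinh2y$ and $Q=\sqrt{A+B\cosh\theta}$. Define $x_1,x_2>0$ by
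\[
\cosh2x_1=A+Be^\theta,\qquad\cosh2x_2=A+Be^{-\theta}.
\]
A direct computation gives
\[
\cosh x_1\cosh x_2=Q\cosh y,\qquad\sinh x_1\sinh x_2=Q\sinh y .
\]
So $y=x_1\odot x_2$, and $(y,\theta)\mapsto(x_1,x_2)$ is a bijection onto $(0,\infty)^2$. The Jacobian of $(\cosh2x_1,\cosh2x_2)$ with respect to $(y,\theta)$ has modulus $4BQ^2$, while $4\sinh2x_1\sinh2x_2=8BQ^2$. Thus $dx_1dx_2=\frac12\,dy\,d\theta$.

It follows that the profile of $\lambda_{a_1}\odot\lambda_{a_2}$ vanishes for $y>a_1\odot a_2$. For smaller $y$ it is proportional to
\[
G(y)=\int_{-\theta_2}^{\theta_1}Q^\kappa\,d\theta,\qquad e^{\theta_i}=\frac{\cosh2a_i-A}{B}.
\]
We have $d\theta_i/dy=-2(e^{-\theta_i}+A/B)<0$, which settles the case $\kappa=0$.

For $\kappa=1$ we get $G'(y)=-D(\theta_1)-D(\theta_2)$, where, for fixed $y$,
\[
D(\theta)=2Q(\theta)\Big(e^{-\theta}+\frac AB\Big)-\int_0^\theta\frac{B+A\cosh v}{Q(v)}\,dv .
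\]
Differentiation gives $D'(\theta)=-3e^{-\theta}Q(\theta)$. Since $A\geqslant B$, we have $D(0)\geqslant4Q(0)$ and $Q(\theta)\leqslant Q(0)\cosh(\theta/2)$. So for every $\theta\in\R$,
\[
D(\theta)\geqslant4Q(0)-3Q(0)\int_0^\infty e^{-v}\cosh\frac v2\,dv=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr-dil}}\label{app2}

\textbf{Step 1: two pointwise facts.}
Let $x_1,x_2\in(0,\infty)$ and $y=x_1\odot x_2$. From $2y=\int_{|x_1-x_2|}^{x_1+x_2}\tanh v\,dv$ we get
\begin{equation}\label{super}
(sx_1)\odot(sx_2)=\frac s2\int_{|x_1-x_2|}^{x_1+x_2}\tanh sv\,dv>sy .
\end{equation}
Next, $W=\tau(y)/(\tau(x_1)\tau(x_2))\in(0,1]$ is nonincreasing in $x_1$ and in $x_2$. This needs proof only for $\kappa=1$. Since $y\leqslant x_1$ and $\partial y/\partial x_1=\sinh2y/\sinh2x_1$, it suffices to show that $(\log\tau)'(x)\sinh2x$ is nondecreasing. We have
\[
(\log\tau)'(x)\sinh2x=\frac{\sinh2x}x\int_1^sk(rx)\,\frac{dr}r,\qquad k(v)=v\tanh v+v^2\sech^2v .
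\]
The factor $\sinh2x/x$ is increasing. So is the positive function $k$, because
\[
k'(v)\cosh^2v=\sinh v\cosh v+3v-2v^2\tanh v\geqslant v\Big(4-2v+\frac23v^2\Big)>0 .
\]

\medskip\noindent\textbf{Step 2: proof of (1).}
Suppose that $\mu^s$ and $\nu^s$ are defined. Then $(\mu\odot\nu)^s$ is defined, since $\tau(x_1\odot x_2)\leqslant\tau(x_1)$. Let $X_1,X_2$ be independent with laws proportional to $\tau\mu$ and $\tau\nu$, and put $Y=X_1\odot X_2$.

Harris' inequality \cite{Ha} states that a bounded nondecreasing function and a bounded nonincreasing function of independent variables have nonpositive covariance. So for bounded nondecreasing $f$, Step 1 gives
\[
\int f\,d(\mu\odot\nu)^s=\frac{\Ex[f(sY)W]}{\Ex W}\leqslant\Ex f(sY)\leqslant\Ex f\big((sX_1)\odot(sX_2)\big)=\int f\,d(\mu^s\odot\nu^s).
\]
By \eqref{super}, the last inequality is strict for $f=\tanh^2$. By induction on the number of factors, the laws $\rho=(S\mu)^s$ and $\rho'=S(\mu^s)$ satisfy $\rho\preceq\rho'$ and $M_1(\rho)<M_1(\rho')$.

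Dilation commutes with $*$, because profiles are convolved. Hence $(R\mu)^s=P\rho\preceq P\rho'=R(\mu^s)$. By \eqref{chain}, for every $r\in\E$,
\[
I(\rho'*r)-I(\rho*r)=\sum_{k\geqslant1}\gamma_k\big(M_k(\rho')-M_k(\rho)\big)\big(1-M_k(r)\big)>0 .
\]
Replacing the $n$ factors one at a time gives $I(P\rho)<I(P\rho')$, so the two laws differ. The statement on $R^m$ follows by induction, since $R$ preserves the order.

\medskip\noindent\textbf{Step 3: proof of (2).}
The law $\mu_m^s$ is the image of $c_m\tau\mu_m$ under $x\mapsto sx$, with $c_m\leqslant1$. Along a subsequence $c_m\to c_*$, and then $\mu_m^s$ converges vaguely on $[0,\infty)$ to the image of $c_*\tau\mu$. The laws $\mu_m^s$ are tight, because $\mu_m^s\preceq\nu_m$. So the limit has mass $1$ and equals $\mu^s$. The order passes to the limit. \qed

\subsection{Stability of the spin-glass phase}\label{app3}

\begin{lem}\label{lem-low}
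Let $\kappa=0$ and assume (H3). Then $\A_\infty$ contains a neighbourhood of $\delta_\infty$ in $\Db$.
\end{lem}

\begin{proof}
Let $G,G_1,\dots,G_b$ be independent standard normal variables. Let $F$ be the distribution function of $|G|$, and let $\rho_0\in\D$ be the law of $\min_j|G_j|$. We first show that for some $\Lambda>1$,
\begin{equation}\label{stiff}
\rho_0^{*n}([0,x])\leqslant F(x/\Lambda)\qquad\text{for all }x\geqslant0 .
\end{equation}

\medskip\noindent\textbf{Step 1: reduction to one number.}
The density of $\rho_0$ is $bF'(1-F)^{b-1}$. Craig's formula \cite{Cr} states that
\[
1-F(x)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{x^2}{2\sin^2\vartheta}\Big)\,d\vartheta .
\]
So this density is a mixture of centred Gaussian functions. That is, $\rho_0$ is the law of $\sqrt V\,|G|$ for a positive variable $V$ independent of $G$. Then $\rho_0^{*n}$ is the law of $\sqrt{V_1+\dots+V_n}\,|G|$, with independent copies $V_i$ of $V$. Since $F$ is concave, Jensen's inequality gives \eqref{stiff} with
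\[
\frac1\Lambda:=\Ex(V_1+\dots+V_n)^{-1/2}=\lim_{x\to0}\frac{\rho_0^{*n}([0,x])}{F(x)} .
\]
It remains to show that this number is less than $1$.

\medskip\noindent\textbf{Step 2: the case $n\geqslant b^2$.}
Put $a=1/(bF'(0))$. By Bernoulli's inequality,
\[
(1-F(x))^b\geqslant(1-F'(0)x)_+^b\geqslant\Big(1-\frac x{2a}\Big)_+^2 .
\]
Thus $\rho_0\succeq\lambda_a*\lambda_a$, and $\rho_0^{*n}\succeq\lambda_a^{*2n}$. We use Fourier inversion, with the bounds $0\leqslant\sin v/v\leqslant e^{-v^2/6}$ on $[0,\pi]$ and $|\sin v/v|\leqslant1/v$ beyond $\pi$. This gives
\[
\frac1\Lambda\leqslant\frac{2b}\pi\int_0^\infty\Big(\frac{\sin v}v\Big)^{2n}dv\leqslant b\Big(\sqrt{\frac3{\pi n}}+\frac{2\pi^{-2n}}{2n-1}\Big)\leqslant\sqrt{\frac3\pi}+\pi^{-8}<1 .
\]

\medskip\noindent\textbf{Step 3: the case $(b,n)=(2,3)$.}
Here $V=\sin^2\vartheta/(1+\sin^2\vartheta)$, where $\vartheta$ has law $\frac4\pi\sqrt V\,d\vartheta$ on $[0,\pi/2]$. The substitution $\cos\vartheta=\sqrt2\sin\alpha$ shows that
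\[
T:=2V=1-\tan^2\alpha,\qquad\alpha\text{ uniform on }[0,\pi/4].
\]
So $T$ has the convex distribution function $F_T(v)=1-\frac4\pi\arctan\sqrt{1-v}$ on $[0,1]$, and $\Ex T=2-4/\pi>0.725$.

Let $T'$ equal $1$ with probability $9/20$, and be uniform on $[0,1]$ otherwise. Then $\Ex T'=0.725$. On $[0,1)$, the difference $F_T-F_{T'}$ is nonpositive up to some point $v_0$ and nonnegative after it, and its integral is negative. For every smooth convex decreasing $f$ we therefore have
\[
\Ex f(T)-\Ex f(T')=\int_0^1(-f')(F_T-F_{T'})\leqslant-f'(v_0)\int_0^1(F_T-F_{T'})\leqslant0 .
\]
Replace three independent copies of $T$ by copies of $T'$, one at a time. We obtain
\[
\frac1\Lambda\leqslant\sqrt2\;\frac{729I_0+2673I_1+3267I_2+1331I_3}{8000},
\]
where $I_j=\Ex(3-j+U_1+\dots+U_j)^{-1/2}$ and the $U_i$ are independent and uniform on $[0,1]$. Explicitly,
\begin{align*}
I_0&=3^{-1/2}<0.578,& I_1&=2(\sqrt3-\sqrt2)<0.636,\\
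I_2&=\tfrac43(3\sqrt3-4\sqrt2+1)<0.720,& I_3&=\tfrac8{15}(9\sqrt3-12\sqrt2+3)<0.863 .
\end{align*}
Hence $1/\Lambda<0.703\sqrt2<1$. This proves \eqref{stiff} in all cases.

\medskip\noindent\textbf{Step 4: a trapping region.}
Fix $\Lambda'\in(1,\Lambda)$. For $a\geqslant1$ let
\[
\mathcal N_a=\{\mu\in\Db:\ \mu([0,ax])\leqslant F(x)+1/a\ \text{ for all }x\geqslant0\}.
\]
This set contains the neighbourhood $\{\mu:\mu([0,ax_1])<1/a\}$ of $\delta_\infty$, where $F(x_1)=1-1/a$. It suffices to show that $R(\mathcal N_a)\subset\mathcal N_{\Lambda'a}$ for all large $a$.

Since $e^{-2(x\odot y)}\leqslant e^{-2x}+e^{-2y}$, we have $x_1\odot\dots\odot x_b\geqslant\min_jx_j-\frac12\log b$. Also $F'\leqslant1$. So for $\mu\in\mathcal N_a$,
\[
S\mu([0,ax])\leqslant\rho_0([0,x])+\eps,\qquad\eps=\frac ba\Big(1+\frac12\log b\Big).
\]
The law with distribution function $\min\{1,\rho_0([0,x])+\eps\}$ belongs to $\Db$, and as a measure it is at most $\rho_0+\eps\delta_0$. We use Proposition \ref{pr-ops}(3), then \eqref{stiff} and the boundedness of the density of $\rho_0$, to get
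\[
R\mu([0,ax])\leqslant\sum_{j=0}^n\binom nj\eps^j\rho_0^{*(n-j)}([0,x])\leqslant F(x/\Lambda)+\frac{C_1\min(x,1)}a+\frac{C_1}{a^2},
\]
where $C_1$ depends only on $b$ and $n$.

We must deduce that $R\mu([0,ax])\leqslant F(x/\Lambda')+1/(\Lambda'a)$. This is trivial unless $1-F(x/\Lambda')>1/(\Lambda'a)$, which we now assume. For large $a$ we have $C_1/a^2\leqslant1/(\Lambda'a)$, so it is enough to prove
\begin{equation}\label{gap}
F(x/\Lambda')-F(x/\Lambda)\geqslant C_1\min(x,1)/a .
\end{equation}
Choose $x_0$, independent of $a$, such that $1-F(x/\Lambda)\geqslant(1+C_1\Lambda')(1-F(x/\Lambda'))$ for $x\geqslant x_0$. For these $x$, the left side of \eqref{gap} is at least $C_1\Lambda'(1-F(x/\Lambda'))>C_1/a$. For $x\leqslant x_0$ it is at least $cx$, with $c$ independent of $a$. Thus \eqref{gap} holds for all large $a$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} H. Attouch and J. Bolte, On the convergence of the proximal algorithm for nonsmooth functions involving analytic features, Math. Program. \textbf{116} (2009), 5--16.

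\bibitem{BO} A. N. Berker and S. Ostlund, Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering, J. Phys. C \textbf{12} (1979), 4961--4975.

\bibitem{Bi} Z. W. Birnbaum, On random variables with comparable peakedness, Ann. Math. Statist. \textbf{19} (1948), 76--81.

\bibitem{CE} P. Collet and J.-P. Eckmann, A spin glass with random couplings, Commun. Math. Phys. \textbf{93} (1984), 379--406.

\bibitem{Cr} J. W. Craig, A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations, Proc. IEEE MILCOM (1991), 571--575.

\bibitem{Ga} E. Gardner, A spin glass model on a hierarchical lattice, J. Physique \textbf{45} (1984), 1755--1763.

\bibitem{Ha} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

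\bibitem{HB} M. Hinczewski and A. N. Berker, Multicritical point relations in three dual pairs of hierarchical-lattice Ising spin glasses, Phys. Rev. B \textbf{72} (2005), 144402.

\bibitem{KYMP} S. Kumar, A. J. Young, N. Macris and H. D. Pfister, Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels, IEEE Trans. Inform. Theory \textbf{60} (2014), 7389--7415.

\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, Lecture notes, IH\'ES, 1965.

\bibitem{MBK} S. R. McKay, A. N. Berker and S. Kirkpatrick, Spin-glass behavior in frustrated Ising models with chaotic renormalization-group trajectories, Phys. Rev. Lett. \textbf{48} (1982), 767--770.

\bibitem{Ni} H. Nishimori, Internal energy, specific heat and correlation function of the bond-random Ising model, Prog. Theor. Phys. \textbf{66} (1981), 1169--1181.

\bibitem{Pei} Y. R. Pei, Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice, arXiv:2609.38220.

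\bibitem{RU} T. Richardson and R. Urbanke, Modern Coding Theory, Cambridge University Press, 2008.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem{SY} B. W. Southern and A. P. Young, Real space rescaling study of spin glass behaviour in three dimensions, J. Phys. C \textbf{10} (1977), 2179--2195.

\bibitem{YR} A. L. Yuille and A. Rangarajan, The concave-convex procedure, Neural Comput. \textbf{15} (2003), 915--936.

\end{thebibliography}
\end{document}
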